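\documentclass[11pt,letterpaper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{\hookrightarrow_h}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dist}{{\rm d}}
\newcommand{\Hl}{\{H_i\}_{i\in I}}
\newcommand{\GA}{\Gamma(P,\mathcal A)}
\newcommand{\nc}[1]{\langle\hspace{-.7mm}\langle #1\rangle\hspace{-.7mm}\rangle}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Dehn filling and a short construction of Kazhdan groups with prescribed outer automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
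\maketitle

\begin{abstract}
Chifan, Ioana, Osin, and Sun proved that every countable group $Q$ is the outer automorphism group of an acylindrically hyperbolic group with property (T) and trivial finite radical, and that the latter group can be made hyperbolic when $Q$ is finite. We give a short proof of their result in its most general form. The group is obtained by two Dehn fillings, and its automorphisms are read off from two centralizers, of orders $3$ and $4$. No small cancellation conditions are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperbolic group with property (T) has few symmetries: by a theorem of Paulin \cite{Pau}, its outer automorphism group is finite. One may ask whether finiteness is the only restriction, and whether any restriction survives for acylindrically hyperbolic groups. Both questions were settled in \cite{CIOS}. Below, a group has \emph{trivial finite radical} if $\{1\}$ is its only finite normal subgroup.

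\begin{thm}[Chifan--Ioana--Osin--Sun]\label{app}
Let $Q$ be a countable group. Then $Q\cong \Out(B)$ for some finitely generated acylindrically hyperbolic group $B$ with property (T) and trivial finite radical. If $Q$ is finite, $B$ can be chosen hyperbolic.
\end{thm}

Since property (T) passes to quotients, this is a consequence of the main result of that paper, \cite[Theorem 4.5]{CIOS}. A group is \emph{ICC} if all its non-trivial conjugacy classes are infinite.

\begin{thm}[Chifan--Ioana--Osin--Sun]\label{main}
Let $Q$ be a countable group and let $H$ be a non-cyclic torsion-free hyperbolic group. Then $H$ has an ICC quotient $B$ such that:
\begin{enumerate}
\item[(a)] $\Out(B)\cong Q$;
\item[(b)] $B$ and $\Aut(B)$ are acylindrically hyperbolic, and $\Aut(B)$ is hyperbolic whenever $Q$ is finitely presented.
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of Theorem \ref{main}.

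The theorem has several predecessors. Ollivier and Wise \cite{OW} embedded an arbitrary countable group in the outer automorphism group of a Kazhdan group. Belegradek and Osin \cite{BO} found a Rips construction whose kernel is a quotient of a given hyperbolic group. Minasyan \cite{Min} realized every countable group as the full outer automorphism group of a Kazhdan group, but his groups are not acylindrically hyperbolic.

The proof in \cite{CIOS} starts with a Rips construction. Elements of orders $2$ and $3$ with infinite centralizers are then inserted into the kernel, in such a way that the two centralizers generate it. An automorphism sends each centralizer to a conjugate, and the main problem is that the two conjugators may differ. To exclude this, the authors impose one more relation and study its image under the automorphism. This requires a new small cancellation condition, the notion of an attracting geodesic, and a sharpened Greendlinger lemma. A separate argument with van Kampen diagrams shows that centralizers do not grow in the successive quotients.

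We keep two ideas from \cite{CIOS}: the Rips construction, and the use of torsion elements and their centralizers to detect automorphisms. The simplification comes from the following two observations.

First, the problem of the two conjugators disappears if the torsion is arranged differently. We use the amalgam of two finite dihedral groups
\begin{equation}\label{Eq:A}
A=\langle x,y,t\mid x^3=y^4=t^2=1,\ txt=x^{-1},\ tyt=y^{-1}\rangle
\end{equation}
and make the images of $x$, $t$, $y^2$ generate $B$. As long as the centralizers of $x$ and $t$ stay as they are in $A$, each generator determines the next one. Indeed, up to conjugation by $\langle x\rangle$, the only element inverting $x$ is $t$, and the only non-trivial square commuting with $t$ is $y^2$. The computation of $\Aut(B)$ thus takes a few lines (Lemma \ref{Lem:rigid}).

Second, we only need centralizers of elements of prime order, and in a Dehn filling these can be controlled algebraically. In our fillings, the preimage of a subgroup of prime order $p$ is virtually free, and its abelianization shows that it has exactly one conjugacy class of subgroups of order $p$. This single fact lifts both the torsion elements and their centralizers (Lemma \ref{Lem:lift}).

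Accordingly, we construct our quotients by Dehn filling instead of small cancellation, as Petrosyan and Sun \cite{PS} did in their work on common quotients. The principal outside ingredients are the Dehn filling theorem \cite{DGO,Osi07} and Sun's description of its kernel \cite{Sun}. No result of \cite{CIOS} is used.

Section 2 states the results on hyperbolically embedded subgroups that we quote. Section 3 constructs quotients with controlled centralizers. Theorems \ref{app} and \ref{main} are proved in Section 4.

\section{Preliminaries}

\subsection{Hyperbolically embedded subgroups}

Let $\Hl$ be a finite collection of subgroups of a group $P$, and let $X=X^{-1}$ be a subset of $P$ that generates $P$ together with these subgroups. Form the alphabets $\mathcal H=\bigsqcup_{i\in I}H_i$ and $\mathcal A=X\sqcup\mathcal H$, and let $\dist$ be the metric of the Cayley graph $\GA$. For $h\in H_i$, let $|h|_i\in[0,\infty]$ be the least length of a path from $1$ to $h$ in $\GA$ that uses no edge of the subgraph $\Gamma(H_i,H_i)$. Following \cite{DGO}, we write $\Hl\h(P,X)$, or just $\Hl\h P$, and call the collection \emph{hyperbolically embedded}, if $\GA$ is hyperbolic and $\{h\in H_i : |h|_i\le n\}$ is finite for all $i\in I$ and $n\in\mathbb N$.

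\begin{lem}[{\cite[Corollary 4.27, Propositions 4.33 and 4.35]{DGO}}]\label{Lem:basic}
Suppose that $\Hl\h(P,X)$.
\begin{enumerate}
\item[(a)] The same holds after adding finitely many elements to $X$.
\item[(b)] If $H_i\cap gH_jg^{-1}$ is infinite for some $g\in P$, then $i=j$ and $g\in H_i$.
\item[(c)] If each $H_i$ is given a finite hyperbolically embedded collection of subgroups, then the union of these collections is hyperbolically embedded in $P$.
\end{enumerate}
\end{lem}

An \emph{$H_i$-component} of a path in $\GA$ is a maximal non-trivial subpath labelled by letters from $H_i$. Two components are \emph{connected} if both are $H_i$-components for the same $i$ and all their vertices lie in one left coset of $H_i$.

We call a word in $\mathcal A$ \emph{$D$-alternating} if it has three properties: no two letters from $X$ are adjacent; every letter $h\in H_i$ satisfies $|h|_i>D$; and, once the letters from $X$ are deleted, adjacent letters come from different members of the collection. Every component of a path with such a label is a single edge.

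\begin{lem}[{a special case of \cite[Lemma 4.21]{DGO}}]\label{Lem:paths}
If $\Hl\h(P,X)$, there is $D>0$ such that the following hold.
\begin{enumerate}
\item[(a)] Paths in $\GA$ with $D$-alternating labels are $(4,1)$-quasi-geodesic.
\item[(b)] For all $\e>0$ and $k\in\mathbb N$, there is $R>0$ with the following property. Let $p$ and $q$ be paths with $D$-alternating labels whose origins, and whose terminal points, are at distance at most $\e$. If $p$ has length at least $R$, then some $k$ consecutive components of $p$ are connected, in order, to $k$ consecutive components of $q$.
\end{enumerate}
\end{lem}

\begin{thm}[{a special case of \cite[Theorem 4.42]{DGO}}]\label{Thm:crit}
Suppose that $\GA$ is hyperbolic and $W\le P$ is a finitely generated subgroup whose inclusion in $\GA$ is a quasi-isometric embedding. Assume that for every $\e>0$ there is $R>0$ such that, for all $g\in P\setminus W$, the intersection of $W$ with the closed $\e$-neighborhood of $gW$ has diameter at most $R$. Then $W\h P$.
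\end{thm}

\subsection{Acylindrical hyperbolicity and suitable subgroups}

An isometric action on a metric space is \emph{acylindrical} if for each $\e>0$ there are $R$ and $n$ such that, for any two points at distance at least $R$, at most $n$ group elements move both points by at most $\e$. An acylindrical action on a hyperbolic space is \emph{non-elementary} if its orbits are unbounded and the group is not virtually cyclic. Groups admitting such actions are called \emph{acylindrically hyperbolic}.

\begin{thm}[{\cite[Theorem 1.2 and Lemma 7.1]{Osi16}}]\label{Thm:AH}
\leavevmode
\begin{enumerate}
\item[(a)] A group with a proper infinite hyperbolically embedded subgroup is acylindrically hyperbolic.
\item[(b)] Every acylindrically hyperbolic group has a hyperbolic Cayley graph, possibly for an infinite generating set, on which it acts acylindrically and non-elementarily.
\item[(c)] A non-elementary acylindrical action on a hyperbolic space remains non-elementary when restricted to an infinite normal subgroup.
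\end{enumerate}
\end{thm}

Following Hull \cite{Hull}, we call $S\le P$ \emph{suitable} if $S$ normalizes no non-trivial finite subgroup of $P$, and $P$ has a hyperbolic Cayley graph on which $P$ acts acylindrically and $S$ acts non-elementarily. We need only one consequence of suitability, but for two subgroups at once.

\begin{defn}
A set $\mathcal S$ of subgroups of $P$ is \emph{ample} if, for every finite list $S_1,\ldots,S_n$ of members of $\mathcal S$ (repetitions allowed), there are infinite cyclic subgroups $Z_i\le S_i$ such that $\{Z_i\}_{i=1}^n\h P$.
\end{defn}

\begin{lem}\label{Lem:ample}
Let $P=P_1\ast P_2$ and let $S_1$ be a suitable subgroup of $P_1$. Then $\{S_1\}$ is ample in $P$. If also $S_2$ is a suitable subgroup of $P_2$, then $\{S_1,S_2\}$ is ample in $P$.
\end{lem}

\begin{proof}
By \cite[Corollary 5.7]{Hull}, a suitable subgroup of $P_j$ contains, for every $n$, a collection of $n$ infinite cyclic subgroups that is hyperbolically embedded in $P_j$. The collections $\{P_1\}$, $\{P_2\}$, and $\{P_1,P_2\}$ are hyperbolically embedded in the free product, so Lemma \ref{Lem:basic} (c) applies.
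\end{proof}

\subsection{Dehn filling}

A statement holds for all \emph{sufficiently deep} $M\lhd W$ if there is a finite subset of $W\setminus\{1\}$ such that the statement holds for every $M\lhd W$ disjoint from this subset. We write $\nc{\,\cdot\,}$ for the normal closure in the ambient group.

\begin{thm}\label{Thm:DF}
Let $W\h P$. For $M\lhd W$, put $K=\nc{M}$, $\overline P=P/K$, and $\overline W=W/M$. The following hold for all sufficiently deep $M$.
\begin{enumerate}
\item[(a)] The natural map $\overline W\to\overline P$ is injective, and $\overline W\h\overline P$.
\item[(b)] $K$ is a free product of conjugates of $M$, and $K^{ab}\cong\ZZ\overline P\otimes_{\ZZ\overline W}M^{ab}$ as $\ZZ\overline P$-modules, the actions being induced by conjugation.
\item[(c)] If $P$ is hyperbolic, $W$ is finitely generated and undistorted in $P$, and $\overline W$ is hyperbolic, then $\overline P$ is hyperbolic.
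\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[Theorem 2.27]{DGO}. For (b), see \cite[Theorem 2.5 and Corollary 2.8]{Sun}. In (c), the subgroup $W$ is quasi-convex, and it is almost malnormal by Lemma \ref{Lem:basic} (b). Hence $P$ is hyperbolic relative to $W$ \cite[Theorem 7.11]{Bow}, and the claim follows from \cite[Theorem 1.1 and Corollary 1.2]{Osi07}.
\end{proof}

\section{Dehn filling of free hyperbolically embedded subgroups}

\subsection{Centralizers in Dehn fillings}

Torsion in Dehn fillings is usually lifted by geometric arguments; see \cite[Theorem 7.19]{DGO}. We argue homologically, in the spirit of Huebschmann's treatment of aspherical groups \cite{Hue}. The decomposition (\ref{Eq:DS}) below is due to Dyer and Scott \cite{DS}.

\begin{lem}\label{Lem:vf}
Let $K$ be a free normal subgroup of a group $E$ such that $C=E/K$ has prime order $p$. If $K^{ab}$ is a free $\ZZ C$-module, then $E$ has exactly one conjugacy class of subgroups of order $p$.
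\end{lem}

\begin{proof}
We compute $E^{ab}$ in two ways. Since $C$ is finite and $K^{ab}$ is a free module, $H^2(C,K^{ab})=0$. Hence $E/[K,K]\cong K^{ab}\rtimes C$ and $E^{ab}\cong (K^{ab})_C\oplus C$, where the group of coinvariants $(K^{ab})_C$ is free abelian. So the torsion subgroup of $E^{ab}$ has order $p$.

On the other hand, a virtually free group of any rank is the fundamental group of a graph of finite groups (\cite{Sco}, or \cite[Theorem IV.1.6]{DD}). In the case of $E$, these finite groups embed in $C$. Consider the subgraph formed by the vertices and edges with groups of order $p$. Each of its connected components, viewed as a graph of groups, has fundamental group $\ZZ_p\rtimes F_j$ with $F_j$ free. This product is direct, because $\ZZ_p$ embeds in the abelian quotient $C$ of $E$. All other vertex and edge groups are trivial, so
\begin{equation}\label{Eq:DS}
E\cong F\ast\big(\ast_{j\in J}\,(\ZZ_p\times F_j)\big)
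\end{equation}
with $F$ free. The torsion subgroup of $E^{ab}$ is therefore $\bigoplus_{j\in J}\ZZ_p$, which forces $|J|=1$. The lemma follows, since a finite subgroup of a free product is conjugate into a factor.
\end{proof}

\begin{lem}\label{Lem:lift}
In the notation of Theorem \ref{Thm:DF}, suppose that parts (a) and (b) hold, $W$ is free, and $\overline W$ is torsion-free. Let $\pi\colon P\to\overline P$ be the quotient map. Then:
\begin{enumerate}
\item[(a)] $K$ is free, and every element of prime order in $\overline P$ has a preimage of the same order;
\item[(b)] $C_{\overline P}(\pi(g))=\pi(C_P(g))$ for every $g\in P$ of prime order.
\end{enumerate}
\end{lem}

\begin{proof}
The group $M$ is free. By Theorem \ref{Thm:DF} (b), so is $K$, and $K^{ab}$ is a direct sum of free abelian groups that $\overline P$ permutes in the same way as the cosets in $\overline P/\overline W$. A subgroup $C\le\overline P$ of prime order permutes these cosets freely, because $\overline W$ is torsion-free. Thus $K^{ab}$ is a free $\ZZ C$-module, and Lemma \ref{Lem:vf} applies to $E=\pi^{-1}(C)$. In particular, $E$ contains a subgroup of order $|C|$. It meets $K$ trivially and hence maps isomorphically onto $C$. This proves (a).

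For (b), take $C=\langle\pi(g)\rangle$, so that $E=K\langle g\rangle$. Suppose that $\pi(h)$ commutes with $\pi(g)$. Then $h\langle g\rangle h^{-1}\le E$, and by Lemma \ref{Lem:vf} this subgroup equals $k\langle g\rangle k^{-1}$ for some $k\in K$. Its elements $hgh^{-1}$ and $kgk^{-1}$ have the same image under $\pi$, so they are equal. Hence $k^{-1}h$ is a preimage of $\pi(h)$ in $C_P(g)$. The opposite inclusion is clear.
\end{proof}

\subsection{Free subgroups with prescribed generators}

The next lemma supplies the subgroup to be filled. Its proof adapts that of \cite[Theorem 6.14]{DGO}; compare also \cite{PS}.

\begin{lem}\label{Lem:free}
Let $S_1,\ldots,S_m$ be members of an ample set of subgroups of $P$ (repetitions allowed), and let $f_1,\ldots,f_m\in P$. There are elements $w_i\in S_if_iS_i$ that freely generate a subgroup $W\h P$. If $P$ is finitely generated, $W$ is undistorted in $P$.
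\end{lem}

\begin{proof}
Choose infinite cyclic subgroups $Z_i,Z_i',Z_i''\le S_i$ such that the collection of all $3m$ of them is hyperbolically embedded in $(P,X)$ for some $X$. By Lemma \ref{Lem:basic} (a), we may assume that $X$ contains all non-trivial elements $f_i^{\pm1}$. Let $D$ be given by Lemma \ref{Lem:paths}. Since the cyclic subgroups are infinite, there are letters $a_i\in Z_i$, $b_i\in Z_i'$, $c_i\in Z_i''$ for which the words
$$
w_i=a_i\,f_i\,b_i\,c_i
$$
are $D$-alternating. (If $f_i=1$, this letter is omitted.) We call the words $w_i^{\pm1}$ \emph{blocks}. Every freely reduced word in the blocks is $D$-alternating when written in the alphabet $\mathcal A$. By Lemma \ref{Lem:paths} (a), the elements $w_i$ freely generate a subgroup $W$ that is quasi-isometrically embedded in $\GA$. The metric $\dist$ is bounded above by a multiple of the word metric of any finite generating set of $P$, so the last assertion of the lemma follows.

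It remains to check the second assumption of Theorem \ref{Thm:crit}. Given $\e$, take $R$ from Lemma \ref{Lem:paths} (b) with $k=5$. Suppose that $u,v\in W$ are within $\e$ of $u',v'\in gW$, respectively, and that $\dist(u,v)\ge R$. We must show that $g\in W$.

Join $u$ to $v$ by a path $p$, and $u'$ to $v'$ by a path $q$, both labelled by reduced words in the blocks. Five consecutive components of $p$ are connected to five consecutive components of $q$. The five components of $p$ include all three components of some block $w_i^{\pm1}$. In that block, the $Z_i'$-component and the $Z_i''$-component share a vertex $z$, and $z\in Wc_i^{-1}$ for either sign of the block. The corresponding components of $q$ are consecutive. They belong to one block, since a $Z_i'$-component is always the middle component of its block. So they share a vertex $z'\in gWc_i^{-1}$. By connectedness, $z^{-1}z'\in Z_i'\cap Z_i''$, and this intersection is trivial by Lemma \ref{Lem:basic} (b). Thus $z=z'$, and $g\in W$.
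\end{proof}

\subsection{Ample sets of subgroups and quotients}

We can now force finitely many given elements into given subgroups. Statements of this type were obtained by small cancellation methods in \cite{Ols,Osi10,Hull,CIOS}; those in \cite{Ols} and \cite{CIOS} include control of centralizers.

\begin{prop}\label{Prop:quot}
Let $S_1,\ldots,S_m$, $m\ge1$, be members of an ample set of subgroups of $P$ (repetitions allowed), and let $f_1,\ldots,f_m\in P$. There are $s_i\in S_i$ such that the quotient map
$$
\pi\colon P\to\overline P=P/\nc{f_1s_1,\ldots,f_ms_m}
$$
has the following properties.
\begin{enumerate}
\item[(a)] $\overline P$ is acylindrically hyperbolic. If $P$ is hyperbolic, so is $\overline P$.
\item[(b)] Every non-trivial element of $\overline P$ has infinitely many conjugates by elements of $\pi(\langle S_1,\ldots,S_m\rangle)$.
\item[(c)] $\Ker\pi$ is free, and every element of prime order in $\overline P$ has a preimage of the same order.
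\item[(d)] $C_{\overline P}(\pi(g))=\pi(C_P(g))$ for every $g\in P$ of prime order.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{Lem:free}, listing each $S_i$ three times, with the elements $1$, $1$, $f_i$. We obtain a free subgroup $W\h P$ with a basis consisting of elements $u_i,v_i\in S_i$ and $w_i\in S_if_iS_i$, $1\le i\le m$. Define retractions
$$
\rho_n\colon W\to\langle u_1,v_1,\ldots,u_m,v_m\rangle,\qquad \rho_n(w_i)=u_i^nv_iu_i^n .
$$
As in the usual big powers argument \cite{Bau}, $\rho_n$ kills no non-empty reduced word of length less than $n$. Indeed, after the substitution, the subword between the middle letters of two successive factors $(u_i^nv_iu_i^n)^{\pm1}$ and $(u_j^nv_ju_j^n)^{\pm1}$ reduces to a non-empty word beginning with $u_i^{\pm1}$ and ending with $u_j^{\pm1}$. The two outermost powers do not cancel completely either, so all the middle letters survive.

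Consequently, Theorem \ref{Thm:DF} applies to $M=\Ker\rho_n$ for large $n$. As a normal subgroup of $W$, the group $M$ is generated by the elements $w_i\rho_n(w_i)^{-1}\in S_if_iS_i$, and each of these is conjugate to $f_is_i$ for some $s_i\in S_i$. Thus $\overline P=P/\nc{M}$ has the required form. The subgroup $\overline W=W/M\h\overline P$ is free of rank $2m$ and lies in $\pi(\langle S_1,\ldots,S_m\rangle)$.

Parts (c) and (d) follow from Lemma \ref{Lem:lift}. Part (a) is clear if $\overline W=\overline P$, and otherwise follows from Theorems \ref{Thm:AH} (a) and \ref{Thm:DF} (c). Finally, suppose that $g\in\overline P$ has finitely many conjugates by elements of $\overline W$. Then $g$ centralizes a finite index subgroup of $\overline W$, so $g\in\overline W$ by Lemma \ref{Lem:basic} (b). As $\overline W$ is free and non-abelian, $g=1$. This gives (b).
\end{proof}

\section{Automorphisms of quotients of hyperbolic groups}

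\subsection{Two auxiliary groups}

The first auxiliary group comes from the Rips construction in the form given by Belegradek and Osin \cite{BO}. Embedding $Q$ in a finitely generated group allows us to add only finitely many relations.

\begin{lem}\label{Lem:Rips}
Let $Q$ and $H$ be as in Theorem \ref{main}. There is an exact sequence $1\to N\to G_0\to Q\to1$ in which $N$ is a torsion-free quotient of $H$ and a suitable subgroup of $G_0$. If $Q$ is finitely presented, $G_0$ is hyperbolic.
\end{lem}

\begin{proof}
If $Q$ is finitely presented, write $Q=L/\nc{\mathcal R}$, where $L$ is free of finite rank and $\mathcal R$ is finite. Otherwise, embed $Q$ in a finitely generated group $L$ \cite{HNN} and let $\mathcal R=\emptyset$. In either case, $Q\le Q_1=L/\nc{\mathcal R}$.

Let $Y_H$ and $Y_L$ be non-empty finite symmetric generating sets of $H$ and $L$. The group $H$ is suitable in itself, so $\{H\}$ is ample in $H\ast L$ by Lemma \ref{Lem:ample}. Apply Proposition \ref{Prop:quot} with all $S_i=H$ and with the elements $f_i$ running through
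$$
\mathcal R\cup\{lhl^{-1}\mid l\in Y_L,\ h\in Y_H\}.
$$
Denote the resulting quotient by $G_1$ and the image of $H$ by $N$. The new relations make $N$ normal in $G_1$ and give $G_1/N=Q_1$. Let $G_0\le G_1$ be the preimage of $Q$. If $Q$ is finitely presented, then $H\ast L$ is hyperbolic, and hence so is $G_0=G_1$.

Suppose that $N$ contains an element of prime order. By Proposition \ref{Prop:quot} (c), it has a preimage of the same order in $H\ast L$, which is conjugate into $L$ because $H$ is torsion-free. We obtain a non-trivial torsion element in the kernel of $L\to Q_1$. This is impossible, as the kernel is free or trivial.

By Proposition \ref{Prop:quot} (a) and (b), $G_1$ is acylindrically hyperbolic, and $N$ is infinite and normalizes no non-trivial finite subgroup of $G_1$. Since $G_0$ contains $N$, it is acylindrically hyperbolic by Theorem \ref{Thm:AH} (c). Parts (b) and (c) of the same theorem, applied to $G_0$, now show that $N$ is suitable in $G_0$.
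\end{proof}

The second auxiliary group is the group $A$ defined by (\ref{Eq:A}). It decomposes as
$$
A=A_0\rtimes\langle t\rangle=\langle x,t\rangle\ast_{\langle t\rangle}\langle y,t\rangle,\qquad\text{where }\ A_0=\langle x\rangle\ast\langle y\rangle\cong\ZZ_3\ast\ZZ_4 .
$$
In particular, it is virtually free and hence hyperbolic.

\begin{lem}\label{Lem:A}
\leavevmode
\begin{enumerate}
\item[(a)] Every element of order $3$ in $A$ is conjugate to $x$.
\item[(b)] $C_A(x)=\langle x\rangle$ and $C_A(t)=\{1,t,y^2,y^2t\}\cong\ZZ_2\times\ZZ_2$.
\item[(c)] The subgroup $S=\langle x,t,y^2\rangle$ is suitable in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
An element of order $3$ lies in $A_0$, so it is conjugate to $x$ or to $x^{-1}=txt$. This proves (a).

In $A_0$, the element $x$ generates its own centralizer and is not conjugate to $x^{-1}$. Hence $C_A(x)=\langle x\rangle$. Conjugation by $t$ inverts every syllable of a normal form in $A_0$ and preserves the order of the syllables. It therefore fixes only $1$ and $y^2$ in $A_0$, and (b) follows.

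The subgroup $S$ contains $\ZZ_3\ast\ZZ_2$, so it acts non-elementarily on a locally finite Cayley graph of $A$. Suppose that $S$ normalizes a finite subgroup $F$, and consider the Bass--Serre tree of the amalgam. Edge stabilizers meet $A_0$ trivially. Hence $x$ and $y^2$ each fix exactly one vertex, and these vertices are the two ends of an edge $e$ with stabilizer $\langle t\rangle$. The fixed set of $F$ is a non-empty $S$-invariant subtree. The finite order elements $x$ and $y^2$ have fixed points in this subtree, so it contains $e$, and hence also $xe$. Thus $F\le\langle t\rangle\cap x\langle t\rangle x^{-1}=\{1\}$.
\end{proof}

The next lemma explains the choice of $A$.

\begin{lem}\label{Lem:rigid}
Let $B\lhd G$, and let $A\to B$ be a homomorphism that is injective on finite subgroups. Denote the images of $x,y,t$ by the same letters. Suppose that:
\begin{enumerate}
\item[(a)] $B=\langle x,t,y^2\rangle$;
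\item[(b)] every element of order $3$ in $B$ is conjugate to $x$ in $G$;
\item[(c)] $C_G(x)=\langle x\rangle$ and $C_G(t)=\{1,t,y^2,y^2t\}$.
\end{enumerate}
Then the action by conjugation gives an isomorphism $G\to\Aut(B)$.
\end{lem}

\begin{proof}
The kernel of the action lies in $C_G(x)\cap C_G(t)=\{1\}$.

Let $\phi\in\Aut(B)$. By (b), after composing $\phi$ with conjugation by an element of $G$, we may assume that $\phi(x)=x$. Then both $t$ and $\phi(t)$ invert $x$, so $\phi(t)\in t\langle x\rangle$ by (c). The three elements of $t\langle x\rangle$ are conjugate by powers of $x$, so we may also assume that $\phi(t)=t$.

Now $\phi(y^2)$ is a non-trivial element of $C_G(t)$ that is a square in $G$. A square root of $t$ would lie in $C_G(t)$, which has exponent $2$. So neither $t$ nor its conjugate $yty^{-1}=y^2t$ is a square. It follows that $\phi(y^2)=y^2$, and $\phi$ is the identity by (a).
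\end{proof}

\subsection{Proofs of Theorems \ref{app} and \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Take $N\lhd G_0$ from Lemma \ref{Lem:Rips} and $S\le A$ from Lemma \ref{Lem:A}. By Lemma \ref{Lem:ample}, the set $\{N,S\}$ is ample in $P=G_0\ast A$. Being a quotient of $H$, the group $N$ has a finite generating set $n_1,\ldots,n_k$. Apply Proposition \ref{Prop:quot} to the following pairs $(f_i,S_i)$:
$$
(x,N),\quad (y,N),\quad (t,N),\quad (n_1,S),\ \ldots,\ (n_k,S).
$$
Let $\pi\colon P\to G$ be the resulting quotient map. The new relations give
$$
\pi(A)\le\pi(N)\le\pi(S)\le\pi(A).
$$
Denote this common image by $B$. It is a quotient of $H$, and it is normal in $G$ because both $\pi(G_0)$ and $\pi(A)$ normalize it. All new relators lie in $\langle N,A\rangle$, so
$$
G/B\cong P/\nc{N\cup A}\cong G_0/N\cong Q.
$$

We check the assumptions of Lemma \ref{Lem:rigid} for $\pi|_A$. This map is injective on finite subgroups because $\Ker\pi$ is free. Assumption (a) holds since $B=\pi(S)$. Assumption (c) follows from Proposition \ref{Prop:quot} (d) and Lemma \ref{Lem:A} (b), as $C_P(a)=C_A(a)$ for all $a\in A\setminus\{1\}$. To verify (b), lift an element of order $3$ in $B$ to an element of order $3$ in $P$. Some conjugate $g$ of the lift lies in $G_0$ or in $A$. If $g\in G_0$, then $g\in N$, because $g$ has trivial image in $G/B\cong G_0/N$; but $N$ is torsion-free. Therefore $g\in A$, and $g$ is conjugate to $x$ by Lemma \ref{Lem:A} (a).

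Lemma \ref{Lem:rigid} now gives $\Aut(B)\cong G$ and $\Out(B)\cong G/B\cong Q$. By Proposition \ref{Prop:quot} (a) and (b), $G$ is acylindrically hyperbolic and $B$ is infinite and ICC. By Theorem \ref{Thm:AH} (c), $B$ is acylindrically hyperbolic as well. If $Q$ is finitely presented, then $P=G_0\ast A$ is hyperbolic, and so is $G$ by Proposition \ref{Prop:quot} (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{app}]
The deduction is the same as in \cite{CIOS}. Let $H$ be a torsion-free uniform lattice in $Sp(2,1)$. It is non-cyclic, hyperbolic, and has property (T) \cite{HV}. The quotient $B$ of $H$ given by Theorem \ref{main} is finitely generated and acylindrically hyperbolic, has property (T), and satisfies $\Out(B)\cong Q$. Its finite radical is trivial because it is ICC. If $Q$ is finite, then $B\cong\Inn(B)$ has finite index in the hyperbolic group $\Aut(B)$, so $B$ is hyperbolic.
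\end{proof}

\end{document}
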